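\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\Texp}{T_{\exp}}
\newcommand{\Tre}{T_{\mathrm{re}}}
\newcommand{\Tan}{T_{\mathrm{an}}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\cl}{cl}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}

\title[Fields of real exponentiation]{The underlying fields of models of real exponentiation}
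\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study which ordered fields can be expanded to models of $\Texp$, the theory of the real exponential field. We show, without Schanuel's conjecture, that every definably complete exponential field becomes a model of $\Texp$ once its exponential is corrected by factors infinitely close to $1$. So the fields in question are exactly those carrying an o-minimal structure that is not power bounded. For countable fields we give a local-global criterion in terms of the natural valuation. We also prove that every countable field satisfying it is isomorphic to a truncation closed elementary substructure of the field of logarithmic-exponential series.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Tarski's question about the decidability of $\Texp$ has led to a close study of the non-archimedean models of this theory. Wilkie \cite{W} proved that $\Texp$ is model complete and o-minimal, and Ressayre \cite{R} axiomatized it over the theory $\Tre$ of the exponential restricted to $[-1,1]$. A non-archimedean field $\R((G))$ of generalized series never carries an exponential \cite{KKS}, so explicit models are built as unions of such fields. The two main constructions give the LE-series \cite{DG}, \cite{DMM1}, \cite{DMM2} and the EL-series \cite{K}. Kuhlmann and Tressl \cite{KT} compared them: as exponential fields, the former embed into the latter, but not conversely.

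These constructions produce particular models. They do not say which ordered fields can be expanded to models of $\Texp$, and two lines of earlier work bear on this question. The first is valuation theoretic. By \cite[Theorem 1.44]{K}, an exponential on the residue field $k$ of a countable non-archimedean real closed field lifts to the field if and only if the value group is a lexicographic sum of $\Q$ copies of $k$. The exponentials so obtained need not satisfy $\Texp$. Krapp \cite{Kr} determined the residue fields and countable value groups that occur in \emph{some} model of $\Texp$; this does not decide the question for a given field. The second line is axiomatic. The Transfer Conjecture (see \cite{BS}, \cite{Kr}) asserts that every definably complete field with $\exp'=\exp$ and $\exp(0)=1$ is a model of $\Texp$. It implies that $\Texp$ is decidable. Berarducci and Gallinaro \cite{BG} recently derived it from Schanuel's conjecture.

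We prove two unconditional theorems. The first (Theorem \ref{transfer}) holds in every cardinality.

\smallskip\noindent
\emph{Every definably complete exponential field $(K,\exp)$ carries an exponential $\Exp$ such that $(K,\Exp)\models\Texp$, the two exponentials agree on infinitesimals, and $\Exp(a)/\exp(a)$ is infinitely close to $1$ for all $a\in K$.}

\smallskip\noindent
Thus $\Texp$ has the same underlying fields as a simple recursively axiomatized subtheory. We do not prove the Transfer Conjecture itself, and the theorem does not decide $\Texp$: the correction depends on a lift of the residue field, which is not definable.

The second theorem (Theorem \ref{countable}) answers the question completely for countable fields. Each archimedean class of the value group gives a subquotient of the field with a non-archimedean absolute value, and the residue field has an archimedean one. The exponential series converges near $0$ in the completions of all these fields. We call a field \emph{locally exponential} if each of them contains the regular solutions, in its completion, of systems of exponential equations. This condition does not refer to an exponential on the field.

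\smallskip\noindent
\emph{A countable non-archimedean real closed field expands to a model of $\Texp$ if and only if it is locally exponential, the archimedean classes of its value group are densely ordered without endpoints, and the archimedean components are isomorphic to the residue field. In that case it is isomorphic to a truncation closed elementary substructure of the LE-series field.}

\smallskip\noindent
So the difference between the two constructions found in \cite{KT} disappears on countable submodels once the exponential is forgotten.

Section \ref{reminder} collects the known results that we use. Section \ref{local} introduces the local fields and a form of Newton's method. Both theorems are proved by induction on the rank of a valuation, and the common step, in rank one, is carried out in Section \ref{rankone}. In Section \ref{inequality} we apply Ax's theorem in each archimedean class to bound the rank. This gives the first theorem in Section \ref{correcting}. Section \ref{truncation} treats truncation closed fields of finite rank, which are assembled inside the LE-series in Section \ref{inLE}. Section \ref{examples} shows that neither the local condition nor countability can be omitted from the second theorem.

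\section{Background on valuations, series and restricted exponentiation.}\label{reminder}

Throughout, $K$ is a real closed field, $O$ is its ring of finite elements and $\oo$ is the ideal of infinitesimals. The residue field $k=O/\oo$ is regarded as a subfield of $\R$. We write $a\preceq b$ if $a\in bO$, and $a\prec b$ if $a\in b\oo$. The value group $\Gamma$ of the natural valuation $v$ is written multiplicatively, so that $v(a)\le v(b)$ means $a\preceq b$. The Euclidean norm on $K^n$ is denoted by $\|\cdot\|$.

For $\gamma,\gamma'>1$ in an ordered abelian group, $\gamma\ll\gamma'$ means $\gamma^n<\gamma'$ for all $n$. This orders the archimedean classes. The \emph{archimedean component} at $\gamma$ is the smallest convex subgroup containing $\gamma$, modulo the largest one not containing it. The \emph{rank} of a group is its number of archimedean classes. The rank of an ordered field is that of its value group, which is also its number of proper convex subrings.

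Let $V$ be a convex subring of $K$ with maximal ideal $\pp$. A \emph{coefficient field} for $V$ is a subfield of $V$ that maps onto $V/\pp$. Every subfield of $V$ extends to one. We fix a coefficient field for $O$ and identify it with $k$. As in \cite{KT}, $L((G))$ is the field of series with coefficients in $L$ and anti well ordered support in the multiplicative ordered group $G$.

An \emph{exponential} on $K$ is an isomorphism of ordered groups $(K,+)\to(K^{>0},\cdot)$. We write $\exp_\R$ for the real exponential and $E(X)$ for the series $\sum_i X^i/i!$. In a model of $\Tre$ the function $\exp$ is regarded as defined on all of $O$.

\begin{Def}
A \emph{system} over a field $F$ is an $n$-tuple $f$ of polynomials in $F[X_1,\dots,X_n,Y_1,\dots,Y_n]$. It is evaluated at a point $a$ by substituting $a_i$ for $X_i$ and the exponential of $a_i$ for $Y_i$, using whichever exponential is under discussion. The Jacobian matrix $f'$ is computed with the rule $\partial Y_i/\partial X_i=Y_i$. A zero $a$ of $f$ is \emph{regular} if $\det f'(a)\neq0$.
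\end{Def}

\begin{Fact}[{\cite{W}; see also \cite[Theorem 4.2]{JW}}]\label{wilkie}
$\Tre$ and $\Texp$ are model complete and o-minimal. A subfield $F$ of a model $K$ of $\Tre$ is an elementary substructure if and only if every regular zero in $O^n$ of a system over $F$ lies in $F^n$.
\end{Fact}

The criterion combines model completeness with the desingularization theorem \cite[Theorem 5.1]{W}. The usual formulation also allows infinite coordinates that are not exponentiated; these can be replaced by their inverses. By o-minimality, regular zeros of systems over $F$ are definable over $F$, and definably closed subsets are elementary substructures.

\begin{Fact}[{\cite{R}, \cite[(4.10)]{DMM}}]\label{ressayre}
Let $\exp$ be an exponential on $K$ whose restriction to $O$ makes $K$ a model of $\Tre$. If $\exp(a)>a^n$ whenever $n\ge1$ and $a>n^2$, then $(K,\exp)\models\Texp$.
\end{Fact}

We say that $k$ is \emph{closed in $\R$} if it contains the coordinates of all regular real zeros of systems over $k$. By these two facts, this means that $k$ is an elementary substructure of $\R$ for the restricted exponential, or equivalently for the total one.

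Let $\Tan$ be the theory of the real field with restricted analytic functions.

\begin{Fact}[{\cite[Sections 2 and 3]{DMM}}]\label{dmm}
For divisible $G$, Taylor expansion makes $\R((G))$ a model of $\Tan$, hence of $\Tre$. Every model of $\Tan$ embeds into such a field, and therefore so does every model of $\Tre$. A real closed subfield of a model of $\Tan$ that is closed under the restricted analytic functions is a model of $\Tan$.
\end{Fact}

\begin{Fact}[\cite{Ka}]\label{kaplansky}
Let $V$ be a convex subring of $K$ with coefficient field $L$ and value group $H$. Then $K$ is isomorphic over $L$, as a valued field, to a subfield of $L((H))$ containing $H$. If $F\supseteq L\cup H$ is a real closed subfield of $L((H))$, then every real closed immediate extension of $F$ embeds into $L((H))$ over $F$.
\end{Fact}

\begin{Fact}[{\cite[Theorem 3]{Ax}}]\label{ax}
Let $D$ be a derivation on a field of characteristic $0$, with field of constants $C$. Suppose that $s\geq1$, that $y_1,\dots,y_s$ are $\Q$-linearly independent modulo $C$, and that $z_i\ne0$ and $Dz_i=z_iDy_i$ for all $i$. Then $C(y,z)$ has transcendence degree at least $s+1$ over $C$.
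\end{Fact}

\section{Taylor exponentials and local fields.}\label{local}

\begin{Def}\label{defnewton}
A \emph{Taylor exponential} on $K$ is a homomorphism $e\colon(\oo,+)\to(1+\oo,\cdot)$ such that
\[ e(a)-\sum_{i<N}\frac{a^i}{i!}\preceq a^N\qquad(a\in\oo,\ N\geq1).\]
It has the \emph{Newton property} if the following holds. Let $f$ be a system over $K$ and let $b\in\oo^n$ with $f'(b)$ invertible. Let $M\ge1$ bound the absolute values of the coefficients of $f$ and of the entries of $f'(b)^{-1}$. If $M^3\|f(b)\|\prec1$, then $f$ has a regular zero $c\in\oo^n$ with $\|c-b\|\preceq M\|f(b)\|$.
\end{Def}

A \emph{definably complete exponential field} is an ordered field with a function $\exp$ such that $\exp(0)=1$, $\exp'=\exp$, and every nonempty bounded definable subset of the field has a supremum. Such a field is real closed, and $\exp$ is an exponential on it (see \cite[Sections 3 and 4]{BG}). Taylor's formula and the mean value theorem hold \cite{S}, and continuous definable functions attain their minima on closed bounded definable sets \cite{M2}. We also need the following.

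\begin{Fact}[{\cite[Proposition 3.2 and Theorem 3.3]{Kr}}]\label{krapp}
If $(K,\exp)$ is a definably complete exponential field, then $\exp$ induces $\exp_\R$ on the residue field $k$, and $k$ is closed in $\R$.
\end{Fact}

\begin{Lem}\label{newton}
If $(K,\exp)$ is a definably complete exponential field, then the restriction of $\exp$ to $\oo$ is a Taylor exponential with the Newton property.
\end{Lem}
\begin{proof}
The estimates come from Taylor's formula. Let $f,b,M$ be as in Definition \ref{defnewton}, with $f(b)\neq0$, and put $g=f'(b)^{-1}f$. Let $\rho=NM\|f(b)\|$, where $N\in\N$ is so large that $\|g(b)\|<\rho/4$. The closed ball $B$ of radius $\rho$ about $b$ lies in $\oo^n$.

On $B$ the second derivatives of $g$ are $\preceq M^2$, so the entries of $g'-I$ are $\preceq M^2\rho\prec1$. Hence $\|g(y)-g(b)\|\ge\|y-b\|/2$ on $B$, and $\|g\|>\|g(b)\|$ on the boundary of $B$. So $\|g\|^2$ attains its minimum on $B$ at an interior point $c$. There $g'(c)^{T}g(c)=0$ and $g'(c)$ is invertible. Thus $c$ is a regular zero of $f$.
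\end{proof}

For a positive $\eps\in\oo$ put
\[V_\eps=\{a: |a|\le\eps^{-n}\text{ for some }n\},\qquad \pp_\eps=\{a:|a|\le\eps^n\text{ for all }n\}.\]
The field $K_\eps=V_\eps/\pp_\eps$ is the analogue for $K$ of A.~Robinson's asymptotic field. It has the non-archimedean absolute value
\[|\bar a|_\eps=\inf\{2^{-q}: q\in\Q,\ |a|\le\eps^q\},\]
which is trivial on $\Q$. Up to equivalence of absolute values, it depends only on the archimedean class of $v(\eps)$.

\begin{Def}\label{deflocal}
Let $F$ be a field with a non-archimedean absolute value that is trivial on $\Q$, and let $\hat F$ be its completion. The series $E$ converges on the open unit disc of $\hat F$. We say that $F$ is \emph{closed in its completion} if every regular zero $\alpha\in\hat F^n$, with all $|\alpha_i|<1$, of a system over $F$ lies in $F^n$.

We call $K$ \emph{locally exponential} if $k$ is closed in $\R$ and every $K_\eps$ is closed in its completion.
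\end{Def}

\begin{Lem}\label{localnec}
If $K$ has a Taylor exponential $e$ with the Newton property, then every $K_\eps$ is closed in its completion.
\end{Lem}
\begin{proof}
If $a\in V_\eps$ and $|\bar a|_\eps<1$, then $a\in\oo$, and $e(a)$ has residue $E(\bar a)$ by the Taylor estimates. Let $\alpha$ be a regular zero of a system $\bar f$ over $K_\eps$ as in Definition \ref{deflocal}. Lift $\bar f$ to a system $f$ with coefficients in $V_\eps$.

Let $b\in\oo^n$ have residue $\bar b$ close to $\alpha$. Then $f'(b)$ is invertible, and we can take $M=\eps^{-N}$ in Definition \ref{defnewton}, with $N$ independent of $b$. As $\bar b$ tends to $\alpha$, $|\bar f(\bar b)|_\eps$ tends to $0$. So the Newton property applies and gives a zero $c$ of $f$ with $|\bar c-\bar b|_\eps\le 2^N|\bar f(\bar b)|_\eps$. Hence $\bar f$ has zeros in $K_\eps^n$ arbitrarily close to $\alpha$. A regular zero is isolated, so $\alpha\in K_\eps^n$.
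\end{proof}

\section{The rank one step.}\label{rankone}

Let $L\models\Tre$, and let $H\neq\{1\}$ be a divisible archimedean group. The canonical valuation of $L((H))$ is given by an absolute value, for which $L((H))$ is complete. Topological terms in this section refer to it. On the finite elements of $L((H))$ we define
\begin{equation}\label{formula}
\exp(a+\alpha)=\exp(a)E(\alpha)\qquad\bigl(a\in L\text{ finite},\ \alpha\in L((H^{<1}))\bigr).
\end{equation}

\begin{Prop}\label{step}
Let $F$ be a real closed field with $L\cup H\subseteq F\subseteq L((H))$. If $F$ is closed in its completion, then \eqref{formula} makes $F$ a model of $\Tre$.
\end{Prop}
\begin{proof}
By Fact \ref{dmm} we may assume that $L$ is an elementary substructure of $A=\R((G))$ for $\Tre$. The field $A((H))=\R((G\times H))$ is a model of $\Tan$. By Taylor's formula, the value of a restricted analytic function at a point $a+\alpha$ of its domain, with $a\in A^n$ and $\alpha\in A((H^{<1}))^n$, is the sum of its Taylor series about $a$. This series has coefficients in $A$ and converges because $H$ is archimedean. In particular \eqref{formula} holds in $A((H))$. Below, definability refers to the language of $\Tre$.

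\smallskip\noindent\emph{(1) $L((H))$ is definably closed in $A((H))$.}
Suppose that $b\in A((H))$ has a coefficient $b_h\notin L$. Since $L$ is definably closed in $A$, some elementary extension of $A$ has an automorphism over $L$ that moves $b_h$. Embed that extension into a field $A'=\R((G'))$. We obtain two embeddings $A\to A'$ of models of $\Tre$ that agree on $L$ and differ at $b_h$.

Apply them to coefficients. By \eqref{formula} this gives two embeddings $A((H))\to A'((H))$ of models of $\Tre$, and they are elementary by model completeness. They agree on $L((H))$ and differ at $b$. So $b$ is not definable over $L((H))$.

\smallskip\noindent\emph{(2) The closure $\hat F$ of $F$ is definably closed in $A((H))$.}
Let $B$ be the closure in $A((H))$ of the $A$-linear span of $F$. It is a closed subring containing $A\cup H$, so it is a field, by summing geometric series. It is complete, with real closed residue field $A$ and divisible value group $H$, so it is real closed. By the first paragraph it is closed under restricted analytic functions. Hence $B\models\Tan$, and $B$ is definably closed.

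Choose an $L$-linear projection $\pi\colon A\to L$ and apply it to coefficients. The resulting map is continuous, fixes $L((H))$ pointwise, and sends $af$ to $\pi(a)f$ for $a\in A$ and $f\in F$. So it maps $B$ into $\hat F$. Therefore $\hat F=B\cap L((H))$, which is definably closed by (1).

\smallskip\noindent\emph{(3) $F$ is an elementary substructure of $A((H))$.}
Let $z$ be a regular zero, with finite coordinates, of a system $f$ over $F$. By (2), $z\in\hat F^n$. Write $z=a+\alpha$, where $a\in L^n$ and the coordinates of $\alpha\in\hat F^n$ have absolute value less than $1$. Since $\exp(a_i)\in L$, the expression $f(a+X)$ is again a system over $F$, and $\alpha$ is a regular zero of it. By hypothesis $\alpha\in F^n$. Now apply Fact \ref{wilkie}.
\end{proof}

\section{A valuation inequality for the predimension.}\label{inequality}

In this section $e$ is a Taylor exponential on $K$.

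\begin{Def}
A subfield $L$ of $K$ is \emph{implicitly closed} if it contains $k$ and the coordinates of all regular zeros in $\oo^n$ of systems over $L$.
\end{Def}

Such a field is closed under $e$, since $(a,e(a)-1)$ is a regular zero of $(X_1-a,\,X_2+1-Y_1)$. It is also real closed. Indeed, an element algebraic over $L$ becomes infinitesimal after possibly inverting it and subtracting an element of $k$, and is then a simple root of its minimal polynomial. If $e$ has the Newton property, so does its restriction to $L$.

Let $L\supseteq k$ be a subfield with $e(L\cap\oo)\subseteq L$, and let $c\in\oo^n$. We put $L\langle c\rangle=L(c,e(c))$ and
\[\delta(c/L)=\td(L\langle c\rangle/L)-\ldim(c/L),\]
where $\td$ is transcendence degree and $\ldim$ is the dimension of the $\Q$-span of $c$ modulo $L$. The number $\delta(c/L)$ depends only on this span. We write $\cl(L,c)$ for the smallest implicitly closed subfield containing $L$ and $c$. The next lemma is an adaptation of arguments of Kirby \cite{Ki}.

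\begin{Lem}\label{kirby}
Let $L$ be as above.
\begin{enumerate}
\item For $a\in\oo^d$, the field $\cl(L,a)$ is a directed union of fields $L\langle c\rangle$ such that $c$ extends $a$ and $\delta(c/L)\le d$.
\item If $L$ is implicitly closed and $c\in\oo^n\setminus L^n$, then $\delta(c/L)\ge1$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1). Start from $a$, and repeatedly append to the current tuple $c$ a regular zero $b$ of a system $f$ over $L\langle c\rangle$. The fields $L\langle c\rangle$ so obtained form a directed family with union $\cl(L,a)$. We have $\delta(a/L)\le d$, so it suffices to show $\delta(c,b/L)\le\delta(c/L)$.

Let $b_1,\dots,b_s$ be a basis of the span of $b$ modulo $L$ and the span of $c$. Let $D$ be a derivation of $L\langle c,b\rangle$ over $L\langle c\rangle$ with $De(b_i)=e(b_i)Db_i$ for $i\le s$. As $e$ is a homomorphism, the same equation holds for all $i$. Hence $f'(b)Db=0$, so $Db=0$ and $D=0$. The space of all derivations of this extension therefore has dimension at most $s$. That dimension is $\td(L\langle c,b\rangle/L\langle c\rangle)$, which proves the inequality.

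(2). We may assume that $c$ is linearly independent modulo $L$, and we use induction on $n$. Consider the gradients at $c$ of the expressions $P(X,e(X))$, where $P$ runs over the polynomials over $L$ with $P(c,e(c))=0$. If $n$ of them were independent, $c$ would be a regular zero of a system over $L$ and would lie in $L^n$. So they annihilate a nonzero vector. This vector is $Dc$ for a derivation $D$ of $L\langle c\rangle$ over $L$ with $De(c_i)=e(c_i)Dc_i$.

Let $C$ be the field of constants of $D$. After replacing $c$ by suitable integer linear combinations, we may assume that $c_1,\dots,c_s\in C$ and that $c_{s+1},\dots,c_n$ are linearly independent modulo $C$, where $s<n$. Then $C\supseteq L\langle c_1,\dots,c_s\rangle$, so $\td(C/L)\ge s$ by induction. By Fact \ref{ax}, $\td(L\langle c\rangle/C)\ge n-s+1$.
\end{proof}

If $V$ is a convex subring of $K$ with maximal ideal $\pp$, then $e(\pp)\subseteq1+\pp$. So $e$ induces a Taylor exponential on $V/\pp$. The following estimate plays the role of the valuation inequality of \cite{W}. It does not assume that $K$ is a model of $\Tre$.

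\begin{Lem}\label{valineq}
Let $V\supseteq L$ be a convex subring of $K$, and denote residues modulo its maximal ideal by bars. Let $c\in\oo^n$, and let $\rho$ be the number of proper convex subrings of $L\langle c\rangle$ that contain $V\cap L\langle c\rangle$. Then
\[\delta(c/L)\ \ge\ \delta(\bar c/\bar L)+\rho .\]
\end{Lem}
\begin{proof}
Let $F$ be the real closure of $L\langle c\rangle$ in $K$. Let $A$ be the $\Q$-span of $c$ and $L\cap\oo$, so that $e(A)\subseteq F$. Since $\td(F/L)$ is finite, so is $\rho$. Let
\[V\cap F=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_\rho=F\]
be the convex subrings of $F$ containing $V\cap F$. Let $F_i$ be the residue field of $V_i$, and let $A_i$ be the image of $A$ in $F_i$. Regard $L$ as a subfield of each $F_i$, and put
\[\delta_i=\td(F_i/L)-\dim_\Q\bigl(A_i/(L\cap\oo)\bigr).\]
Then $\delta_\rho=\delta(c/L)$ and $\delta_0\ge\delta(\bar c/\bar L)$. It remains to prove $\delta_{i+1}\ge\delta_i+1$.

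The image of $V_i$ in $F_{i+1}$ is a valuation ring of rank one with residue field $F_i$. By Fact \ref{kaplansky} we may assume $C\subsetneq F_{i+1}\subseteq C((H))$, where $H$ is archimedean and $C$ is a copy of $F_i$ containing $L$. Let $\alpha_1,\dots,\alpha_s$ be a basis of the kernel of $A_{i+1}\to A_i$. We must show that $\td(F_{i+1}/C)\ge s+1$. This is clear if $s=0$.

Suppose $s\geq1$. The $\alpha_j$ lie in $C((H^{<1}))$, and the Taylor estimates give $E(\alpha_j)\in F_{i+1}$. Choose a field $C'\supseteq C$ and an injective homomorphism $\lambda\colon H\to(C',+)$. The derivation $D(\sum a_hh)=\sum\lambda(h)a_hh$ of $C'((H))$ has constant field $C'$ and satisfies $DE(\alpha_j)=E(\alpha_j)D\alpha_j$. The $\alpha_j$ have no constant term, so they are linearly independent modulo $C'$. By Fact \ref{ax}, the $\alpha_j$ and $E(\alpha_j)$ have transcendence degree at least $s+1$ over $C'$, hence over $C$.
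\end{proof}

\section{Correcting a definably complete exponential.}\label{correcting}

\begin{Thm}\label{restricted}
Suppose that $k$ is closed in $\R$ and that $e$ is a Taylor exponential on $K$ with the Newton property. Then
\[\exp(a+\alpha)=\exp_\R(a)\,e(\alpha)\qquad(a\in k,\ \alpha\in\oo)\]
makes $K$ a model of $\Tre$.
\end{Thm}
\begin{proof}
Let $a\in\oo^d$. By Lemma \ref{kirby}(1), and by Lemma \ref{valineq} with $L=k$ and $V=O$, the field $\cl(k,a)$ has rank at most $d$. For $d=0$ this says that $k$ is implicitly closed. The fields $\cl(k,a)$ inherit the hypotheses, and $K$ is their directed union. As $\Tre$ is model complete, a directed union of its models is a model. So we may assume that $K$ has finite rank $r$, and we use induction on $r$. If $r=0$, then $K=k$.

Let $r\ge1$, let $V$ be the largest proper convex subring of $K$, and let $\pp$ be its maximal ideal. Bars denote residues in $\bar K=V/\pp$. By Zorn's lemma there is a maximal implicitly closed subfield $L\subseteq V$. We show that it is a coefficient field for $V$.

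First, $\bar L$ is implicitly closed in $\bar K$. Let $f$ be a system over $L$, and let $b\in\oo^n$ be such that $\bar b$ is a regular zero of $\bar f$. Then $f(b)\in\pp^n$, and the bound $M$ of Definition \ref{defnewton} can be chosen in $V$. So $f$ has a regular zero $c\in b+\pp^n$. It lies in $L^n$, whence $\bar b=\bar c\in\bar L^n$.

Now suppose that $\bar L\ne\bar K$. Since $k\subseteq L$, there is $a\in\oo$ with $\bar a\notin\bar L$. Let $c$ be one of the tuples given by Lemma \ref{kirby}(1) for $\cl(L,a)$. By Lemma \ref{valineq}, and by Lemma \ref{kirby}(2) applied in $\bar K$,
\[1\ \ge\ \delta(c/L)\ \ge\ \delta(\bar c/\bar L)+\rho\ \ge\ 1+\rho.\]
So $\rho=0$, that is, $L\langle c\rangle\subseteq V$. Hence $\cl(L,a)\subseteq V$, contradicting the maximality of $L$.

Thus $L$ is a coefficient field for $V$. It has rank $r-1$, so it is a model of $\Tre$ by induction. By Fact \ref{kaplansky} we may assume $L\cup H\subseteq K\subseteq L((H))$ with $H$ archimedean. The Taylor estimates give $e=E$ on $\pp$, so $\exp$ satisfies \eqref{formula}. For $\eps\in H^{<1}$ we have $K_\eps=K$, so $K$ is closed in its completion by Lemma \ref{localnec}. Proposition \ref{step} completes the proof.
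\end{proof}

The use of a maximal closed subfield of $V$ follows van den Dries and Lewenberg \cite{DL}, who work in a model of a given o-minimal theory. Lifting regular zeros from a residue field, and applying Ax's theorem in a residue field, are also ingredients of \cite{BG}.

\begin{Thm}\label{transfer}
Let $(K,\exp)$ be a definably complete exponential field. There is an exponential $\Exp$ on $K$ such that
\begin{enumerate}
\item $(K,\Exp)\models\Texp$,
\item $\Exp(a)=\exp(a)$ for all $a\in\oo$,
\item $\Exp(a)/\exp(a)\in1+\oo$ for all $a\in K$.
\end{enumerate}
\end{Thm}
\begin{proof}
Write $K=A\oplus k\oplus\oo$ as a $\Q$-vector space. By Fact \ref{krapp}, $k$ is closed in $\R$, so we can define a homomorphism by
\[\Exp(a+r+\alpha)=\exp(a)\exp_\R(r)\exp(\alpha)\qquad(a\in A,\ r\in k,\ \alpha\in\oo).\]
Then (2) holds by definition and (3) holds by Fact \ref{krapp}.

If $a>0$ is not infinitesimal, then $\exp(a)\geq1+a$ and (3) give $\Exp(a)>1$. Together with (2), this shows that $\Exp$ is strictly increasing. It maps onto $K^{>0}$ by (2) and (3), because $\exp(\oo)=1+\oo$. By Lemma \ref{newton} and Theorem \ref{restricted}, its restriction to $O$ makes $K$ a model of $\Tre$.

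Let $a>n^2$. If $a$ is infinite, then $\Exp(a)\ge\frac12\exp(a)\ge a^{n+1}/(2(n+1)!)>a^n$. If $a$ is finite, then $\Exp(a)>a^n$ because $\exp_\R(t)>t^n$ for all real $t\ge n^2$. Now (1) follows from Fact \ref{ressayre}.
\end{proof}

\begin{Cor}\label{allcard}
For an ordered field $K$ of any cardinality, the following are equivalent.
\begin{enumerate}
\item $K$ expands to a model of $\Texp$.
\item $K$ expands to a definably complete exponential field.
\item $K$ has an o-minimal expansion that is not power bounded.
\end{enumerate}
\end{Cor}
\begin{proof}
Models of $\Texp$ are o-minimal and not power bounded, so (1) implies (3). By Miller's dichotomy \cite{M1}, an o-minimal expansion of an ordered field that is not power bounded defines a function with $\exp'=\exp$ and $\exp(0)=1$. So (3) implies (2). Theorem \ref{transfer} shows that (2) implies (1).
\end{proof}

\section{Truncation closed fields of finite rank.}\label{truncation}

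We now drop the assumption that $K$ comes with an exponential. A \emph{truncation} of a series $\sum a_gg$ is a series $\sum_{g\in S}a_gg$, where $S$ is an upward closed set of monomials. All groups of monomials in this section are divisible.

\begin{Fact}[\cite{MR}, \cite{D}]\label{trunc}
The subfield of $k((G))$ generated by $k$ and a truncation closed set is truncation closed, and so is its real closure.
\end{Fact}

Call an embedding of a real closed field $F\supseteq k$ into $k((G))$ \emph{good} if it is the identity on $k$ and its image is truncation closed and contains $G$. The next lemma is the argument of Mourgues and Ressayre \cite{MR} in relative form.

\begin{Lem}\label{extend}
Let $k\subseteq F\subseteq F'$ be real closed subfields of $K$, let $j\colon F\to k((G))$ be good, and let $G\subseteq G'$. Let $s\colon G'\to F'^{>0}$ be a homomorphism extending $j^{-1}|_G$, such that $v\circ s$ is an isomorphism of ordered groups onto $vF'$. Then $j$ extends to a good embedding $j'\colon F'\to k((G'))$ with $j'\circ s=\mathrm{id}$.
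\end{Lem}
\begin{proof}
Let $(g_i)$ be a basis of $G'$ over $G$. The values of the $s(g_i)$ are independent over $vF$, so the sign of a polynomial over $F$ in these elements is that of its dominant term. Hence $s(g_i)\mapsto g_i$ extends $j$ to the real closure of $F(s(G'))$. This extension is good by Fact \ref{trunc}. Choose a maximal good extension $j_1\colon F_1\to k((G'))$ of it with $F_1\subseteq F'$.

Suppose $a\in F'\setminus F_1$. The extension $F'/F_1$ is immediate, so by Fact \ref{kaplansky} some $y\in k((G'))$ realizes the image of the cut of $a$ over $F_1$. Let $y_0$ be the shortest truncation of $y$ outside $j_1(F_1)$. Every series between $y_0$ and $y$ has $y_0$ as a truncation, so none of them lies in $j_1(F_1)$. Thus $y_0$ realizes the same cut. By Fact \ref{trunc}, $a\mapsto y_0$ gives a good extension of $j_1$ to the real closure of $F_1(a)$, a contradiction.
\end{proof}

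\begin{Prop}\label{finiterank}
Let $G$ have finite rank, and let $F$ be a real closed, truncation closed subfield of $k((G))$ containing $k\cup G$. If $F$ is locally exponential, then it is an elementary substructure of the model $\R((G))$ of $\Tre$.
\end{Prop}
\begin{proof}
We use induction on the rank. If $G=\{1\}$, then $F=k$ is closed in $\R$. Otherwise write $G=G_0\times H$, where $G_0$ is the largest proper convex subgroup and $H$ is archimedean. Put $L=F\cap k((G_0))$, a real closed and truncation closed field.

View $f\in F$ as a series $\sum_{h\in H}f_hh$ with $f_h\in k((G_0))$. Each $f_hh$ is a difference of two truncations of $f$, so $f_h\in L$. Therefore $L\cup H\subseteq F\subseteq L((H))$. It follows that $L_\eps=F_\eps$ for every positive infinitesimal $\eps\in L$. So $L$ is locally exponential, and by induction it is an elementary substructure of $\R((G_0))$.

For $\eps\in H^{<1}$ we have $F_\eps=F$, so $F$ is closed in its completion. By Proposition \ref{step}, formula \eqref{formula} makes $F$ a model of $\Tre$. The same formula gives the exponential of $\R((G))$, and we conclude by model completeness.
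\end{proof}

\begin{Def}
A subfield $F\supseteq k$ of $K$ is \emph{full} if no larger subfield of $K$ has the same value group.
\end{Def}

A full subfield with divisible value group is real closed.

\begin{Lem}\label{full}
Let $F$ be a full real closed subfield of $K$.
\begin{enumerate}
\item For every $a\in K\setminus F$ there is $b\in F$ with $v(a-b)\notin vF$.
\item If $K$ is locally exponential, then so is $F$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1). Every polynomial over $F$ is a product of a constant, factors $X-b$, and factors $(X-b)^2+c^2$. So if all $v(a-b)$ lay in $vF$, then $F(a)$ would have value group $vF$.

(2). The residue field of $F$ is $k$. Let $\eps\in F$ be a positive infinitesimal. We show that $F_\eps$ is topologically closed in $K_\eps$. This suffices, because a regular zero in the completion of $F_\eps$ of a system over $F_\eps$ has its coordinates in $K_\eps$.

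Let $a\in V_\eps$ with $\bar a\notin F_\eps$, and choose $b$ as in (1). For $b'\in F$, the elements $a-b$ and $b-b'$ have different values, so $a-b'\succeq a-b$. Taking $b'=0$ shows $b\in V_\eps$. Hence $|\bar a-\bar b'|_\eps\ge|\bar a-\bar b|_\eps>0$ for all $\bar b'\in F_\eps$.
\end{proof}

\section{Countable fields inside the LE-series field.}\label{inLE}

Let $\LE=\R((x^{-1}))^{\LE}$, and let $\MM$ be its group of monomials. A series is \emph{purely infinite} if its support lies in $\MM^{>1}$. We identify the value of a series with its leading monomial. We use the following properties from \cite{DMM1}, \cite{DMM2}.
\begin{itemize}
\item $\LE$ is a truncation closed subfield of $\R((\MM))$ and a model of $\Texp$. On finite elements, $\exp$ is given by Taylor expansion.
\item $\exp$ maps the purely infinite elements of $\LE$ onto $\MM$. So $\MM$ is closed under real powers. For monomials $m,m'>1$ we have $\log m\prec m$, and $m\ll m'$ if and only if $\log m\prec\log m'$.
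\item $\ell_0=x$ and $\ell_{n+1}=\log\ell_n$ are monomials greater than $1$.
\item If $m_1,\dots,m_r\in\MM$, then $\R((m_1^\R\cdots m_r^\R))\subseteq\LE$.
\end{itemize}

\begin{Thm}\label{countable}
For a countable non-archimedean real closed field $K$, the following are equivalent.
\begin{enumerate}
\item[(a)] $K$ expands to a model of $\Texp$.
\item[(b)] $K$ is locally exponential, the archimedean classes of $\Gamma$ are densely ordered without endpoints, and every archimedean component of $\Gamma$ is isomorphic to $(k,+,<)$.
\item[(c)] $K$ is isomorphic, as an ordered field, to a truncation closed elementary substructure of the exponential field $\LE$.
\end{enumerate}
\end{Thm}
\begin{proof}
Clearly (c) implies (a). Assume (a). Then $K$ is locally exponential by Fact \ref{krapp} and Lemmas \ref{newton} and \ref{localnec}. As in \cite{K}, the exponential maps $O$ onto the positive units of $O$ and so induces an isomorphism $K/O\cong\Gamma$ of ordered groups. The archimedean classes of $K/O$ are indexed by $\Gamma^{>1}$, and its components are isomorphic to $k$. This gives (b). Countability has not been used so far.

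Assume (b). A \emph{stage} consists of monomials $1<m_1\ll\dots\ll m_r$, a full real closed subfield $F$ of $K$, and a good embedding
\[j\colon F\to k((G))\subseteq\LE,\qquad G=m_1^k\cdots m_r^k,\]
subject to two conditions:
\begin{enumerate}
\item[(S1)] for each $i$, the group $v(j^{-1}(m_i^k))$ maps onto the archimedean component of $\Gamma$ at $v(j^{-1}(m_i))$;
\item[(S2)] $m_1=\ell_n$ for some $n$, and $\log m_i\in j(F)$ for $i\ge2$.
\end{enumerate}

\smallskip\noindent\emph{Adjoining a monomial.}
Let $y\in K$ be positive infinite, with the archimedean class of $v(y)$ different from those of $vF$. Let $m>1$ be a monomial whose class is different from those of the $m_i$, and lies among them in the same position as that of $v(y)$ lies among the classes of the $v(j^{-1}(m_i))$. We claim that $j$ extends to a good embedding $j'$ of a full field $F'\ni y$ into $k((G'))$, where $G'=G\cdot m^k$, such that (S1) holds.

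By (b), the component $B$ of $\Gamma$ at $v(y)$ is isomorphic to $(k,+,<)$. After scaling, we may assume that $v(y)$ corresponds to $1$. The positive elements of $K$ whose values lie in the convex subgroup generated by $v(y)$ form a $\Q$-vector space that maps onto $B$. Choose a linear section sending $1$ to $y$, and regard it as a homomorphism $s\colon m^k\to K^{>0}$. Extend $s$ to $G'$ by $j^{-1}|_G$.

Both $G'$ and $vs(G')$ are lexicographic products of their archimedean factors, taken in the same order. So $v\circ s$ is an isomorphism of ordered groups. The field $F(s(G'))$ has value group $vs(G')$. Let $F'$ be a maximal subfield of $K$ that contains it and has this value group. Lemma \ref{extend} now proves the claim.

Applying the claim with $r=0$, $F=k$ and $m=x$ gives a first stage. Now let a stage be given, with $m_1=\ell_n$, and put $g_i=v(\log m_i)$. Then $g_1<\dots<g_r$. By (S2), $g_i\in G^{>1}$ for $i\ge2$, while $g_1=\ell_{n+1}$ is smaller than every element of $G^{>1}$. We describe three ways of extending the stage.

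\smallskip\noindent\emph{(i) Adding logarithms.}
Since $\Gamma$ has no smallest class, we can adjoin $m=\ell_{n+1}$. The result is a stage whose image contains $\log m_i$ for all $i\le r$, and hence $\log G$.

\smallskip\noindent\emph{(ii) Adding a given $a\in K\setminus F$.}
By Lemma \ref{full}(1) there is $b\in F$ with $v(a-b)\notin vF$. If the class of $v(a-b)$ occurs in $vF$, then by (S1) we can lower this class by multiplying $a-b$ by an element of $F^\times$. After at most $r$ such steps we obtain $c\in F^\times$ such that the class of $v(c(a-b))$ does not occur in $vF$. Let $y$ be whichever of $|c(a-b)|^{\pm1}$ is infinite. Then $F(y)=F(a)$.

If the class of $v(y)$ is below all classes of $vF$, adjoin $m=\ell_{n+1}$ for this $y$. Otherwise let $i$ be maximal with $v(j^{-1}(m_i))\ll v(y)$, and put
\[g=\begin{cases}m_r&\text{if }i=r,\\ g_2^{1/2}&\text{if }1=i<r,\\ (g_ig_{i+1})^{1/2}&\text{if }1<i<r.\end{cases}\]
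Then $g\in G^{>1}$ and $g>g_i$, and $g<g_{i+1}$ if $i<r$. So $m=\exp(g)$ is in the required position, and $\log m\in j(F)$. In both cases we obtain a stage with $a\in F'$.

\smallskip\noindent\emph{(iii) Adding the exponential of a purely infinite $\varphi\in j(F)$.}
By cancelling leading terms, subtract from $\varphi$ a $k$-linear combination of $\log m_2,\dots,\log m_r$ so that the remainder $\psi\in j(F)$ is $0$ or satisfies $v(\psi)\notin\{g_2,\dots,g_r\}$. If $\psi=0$, then $\exp(\varphi)\in G$. Otherwise $v(\psi)>g_1$, so the monomial $m=\exp|\psi|$ has a new class above that of $m_1$. The classes of $\Gamma$ are dense without endpoints, so some $y\in K$ is in the corresponding position. Adjoining $m$ gives a stage with $\exp(\varphi)\in G'$.

\smallskip
Since $K$ is countable, there is an increasing sequence of stages in which (i) is performed infinitely often, every $a\in K$ eventually lies in $F$, and (iii) is eventually applied to every purely infinite element of every image. The union of the embeddings maps $K$ isomorphically onto a truncation closed subfield $K'$ of $\LE$.

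By Lemma \ref{full}(2) and Proposition \ref{finiterank}, each $j(F)$ is a model of $\Tre$ under the restricted exponential of $\LE$. Hence so is $K'$. In particular $K'$ contains the exponentials of its finite elements and the logarithms of its positive elements of value $1$. Each element of $K'$ is the sum of a purely infinite and a finite element of $K'$, so $K'$ is closed under $\exp$ by (iii). Each positive element of $K'$ is the product of a monomial from some stage and an element of value $1$, so $K'$ is closed under $\log$ by (i). By Fact \ref{ressayre}, $K'\models\Texp$. By model completeness it is an elementary substructure of $\LE$.
\end{proof}

\begin{Rem}
By Corollary \ref{allcard}, the theorem applies to the underlying field of every countable non-archimedean o-minimal field that is not power bounded. It also applies to the countable non-archimedean elementary substructures of the EL-series models of $\Texp$. Since $\LE$ embeds into those models \cite{KT}, the two constructions have the same countable underlying fields of elementary substructures, up to isomorphism.

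In general the isomorphism in (c) cannot preserve a given exponential. For instance, a countable model of $\Texp$ may contain an element exceeding all iterated exponentials of some positive infinite element, and this does not happen in $\LE$.
\end{Rem}

\section{Two fields without a real exponentiation.}\label{examples}

The local condition in Theorem \ref{countable} does not follow from the existence of an exponential satisfying the Taylor estimates and the growth axioms. The truncation argument below is modelled on the solution of Hardy's problem in \cite{DMM1}.

\begin{Ex}
Let $k$ be closed in $\R$. Let $\mathcal H_k$ be the smallest real closed subfield of $\LE$ that contains $k(x)$ and is closed under $\exp$ and $\log$. Thus $\mathcal H_\R$ is Hardy's field of logarithmico-exponential functions, and $\mathcal H_k$ is countable if $k$ is. The field $\mathcal H_k$ lies in $k((x^{-1}))^{\LE}$, so its residue field is $k$. Its exponential shows that its value group is as in Theorem \ref{countable}(b). Nevertheless, \emph{no exponential makes $\mathcal H_k$ a model of $\Texp$}.

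Indeed, put $\eps=1/x$. The Lambert series
\[W=\sum_{n\ge1}\frac{(-n)^{n-1}}{n!}\,x^{-n}\]
defines an element of the completion of $(\mathcal H_k)_\eps$, and it is a regular zero of $XE(X)-\eps$. If $\mathcal H_k$ were locally exponential, some $f\in\mathcal H_k$ would satisfy $f-W\prec x^{-n}$ for all $n$. Then $W$ would be a truncation of $f$. The field $\mathcal H_\R$ is truncation closed \cite{DMM1}, so $W\in\mathcal H_\R$. But Lambert's function is not elementary \cite{BCDJ}.
\end{Ex}

Finally, no criterion in terms of the residue field, the value group and the fields $K_\eps$ can work for uncountable fields.

\begin{Prop}
Let $K_0$ be a countable non-archimedean model of $\Texp$. There is a real closed extension $K$ of $K_0$, of cardinality $2^{\aleph_0}$, that has the same residue field, the same value group and the same fields $K_\eps$, but has no exponential at all.
\end{Prop}
\begin{proof}
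The completion $\hat K$ of the ordered field $K_0$ is real closed and has cardinality $2^{\aleph_0}$. Let $K$ be any intermediate real closed field. Then $K_0$ is dense in $K$, so they have the same residue field and value group. They also have the same fields $K_\eps$, since the value group has no largest class and hence $\pp_\eps\ne\{0\}$.

An exponential on $K$ is increasing and uniformly continuous on bounded sets. So it extends to a continuous injective homomorphism $(\hat K,+)\to\hat K^\times$. There are at most $2^{\aleph_0}$ such maps; list them as $e_\xi$, $\xi<2^{\aleph_0}$.

We claim that if $e$ is one of them and $L\subseteq\hat K$ is a subfield of cardinality less than $2^{\aleph_0}$, then $a$ and $e(a)$ are algebraically independent over $L$ for some $a$. Suppose not. Choose $a$ such that $a$ and $e(a)$ are both transcendental over $L$, and choose $b$ transcendental over $L(a)$. Then $e(a)$, $e(b)$ and $e(a)e(b)$ are algebraic over $L(a)$, $L(b)$ and $L(a+b)$ respectively. The derivation $\partial_a-\partial_b$ of the algebraic closure of $L(a,b)$ therefore annihilates $e(a)e(b)$, which gives
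\[\partial_ae(a)/e(a)=\partial_be(b)/e(b).\]
This element $c$ is algebraic over both $L(a)$ and $L(b)$, hence over $L$. So the nonconstant algebraic function $y=e(a)$ satisfies $dy/y=c\,da$. This is impossible, because $dy/y$ has a nonzero residue and $c\,da$ has none.

By the claim we can choose $a_\xi$ recursively so that all the elements $a_\xi$ and $e_\xi(a_\xi)$ are algebraically independent over $K_0$. Let $K$ be the real closure of $K_0(a_\xi:\xi<2^{\aleph_0})$ in $\hat K$. Then $e_\xi(a_\xi)\notin K$ for every $\xi$, so $K$ has no exponential.
\end{proof}

\end{document}
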